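\documentclass[11pt]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\sha}{\mathord}{mcy}{"58}
\DeclareMathSymbol{\zhe}{\mathord}{mcy}{"11}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qcyc}{\QQ_{\mathrm{cyc}}}
\newcommand{\Ep}{E[p^\infty]}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dv}{\mathrm{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
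\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Fine and plus/minus Mordell--Weil groups]{Fine and plus/minus Mordell--Weil groups via the $p$-adic logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\QQ$ be an elliptic curve and $p$ an odd prime. Assuming that the $p$-primary Tate--Shafarevich groups are finite along the cyclotomic $\Zp$-extension, Lei computed the characteristic ideal of the dual fine Mordell--Weil group and, for a good prime with $a_p(E)=0$, the greatest common divisor of the characteristic ideals of the dual plus and minus Mordell--Weil groups. We obtain both formulae by viewing the $p$-adic logarithm as a linear form on each isotypic component of the Mordell--Weil group. The argument uses neither Selmer groups nor control theorems, and it removes the finiteness hypothesis. We also include short proofs of Lei's structure and control theorems over an arbitrary $\Zp$-extension.
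\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$, a number field $F$ and a $\Zp$-extension $F_\infty=\bigcup_n F_n$ of $F$, where $[F_n:F]=p^n$. Put $\Gamma=\Gal(F_\infty/F)$ and $\Gamma_n=\Gal(F_\infty/F_n)$. Choosing a topological generator $\gamma=1+X$ of $\Gamma$ identifies $\Lambda=\Zp[[\Gamma]]$ with $\Zp[[X]]$. Let $\omega_n=\gamma^{p^n}-1$, and set $\Phi_0=X$ and $\Phi_n=\omega_n/\omega_{n-1}$ for $n\ge1$.

For an elliptic curve $E/F$, Lee \cite{Lee} found a pseudo-isomorphism
\begin{equation}\label{eq:Lee}
\left(E(F_\infty)\otimes\Qp/\Zp\right)^\vee\sim\Lambda^r\oplus\bigoplus_{i}\Lambda/\Phi_{b_i},
\end{equation}
where the sum is finite and $\vee$ stands for the Pontryagin dual. Lei \cite{Lei} took up the corresponding question for Wuthrich's fine Mordell--Weil group $\cM(E/K)$, the part of $E(K)\otimes\Qp/\Zp$ that vanishes locally above $p$. This is a subgroup of the fine Selmer group $\Sel_0(E/K)$ of Coates and Sujatha \cite{CS}, and the quotient is the fine Tate--Shafarevich group $\zhe(E/K)$ of \cite{Wut}.

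In this article we prove the four main theorems of \cite{Lei}, keeping their labels. The first two hold over any $\Zp$-extension.

\begin{lthm}[\S\ref{S:control}]\label{thmA}
When $r=0$ in \eqref{eq:Lee}, the $\Lambda$-module $\cM(E/F_\infty)^\vee$ is pseudo-isomorphic to a finite direct sum of modules of the form $\Lambda/\Phi_c$.
\end{lthm}

\begin{lthm}[\S\ref{S:control}]\label{thmB}
The natural maps $m_n:\cM(E/F_n)\to\cM(E/F_\infty)^{\Gamma_n}$ have the following properties.
\begin{itemize}
\item[(a)] The groups $\ker m_n$ are finite, and their orders are bounded.
\item[(b)] For each $n$ such that $\zhe(E/F_n)$ is finite, $\coker m_n$ is finite.
\end{itemize}
\end{lthm}

Our chief concern is with the other two, in which $F=\QQ$. Write $\Qcyc$ for $F_\infty$ and $\QQ_{(n)}$ for $F_n$, and put
\[
e_0=\rank E(\QQ),\qquad e_n=\frac{\rank E(\QQ_{(n)})-\rank E(\QQ_{(n-1)})}{p^{n-1}(p-1)}\quad(n\ge1).
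\]
Let $s_n=\max(0,e_n-1)$. Greenberg asked whether $\prod_n\Phi_n^{s_n}$ generates the characteristic ideal of $\Sel_0(E/\Qcyc)^\vee$ (see \cite[Problem~0.7]{KP}). For the fine Mordell--Weil group, the answer is always yes.

\begin{lthm}[\S\ref{S:fine}]\label{thmC}
For every elliptic curve $E/\QQ$, we have $\cM(E/\Qcyc)^\vee\sim\bigoplus_{n\ge0}(\Lambda/\Phi_n)^{s_n}$. In particular,
\[
\Char_\Lambda\cM(E/\Qcyc)^\vee=\Bigl(\prod_{e_n>0}\Phi_n^{e_n-1}\Bigr).
\]
\end{lthm}

At a good prime with $a_p(E)=0$, Kurihara and Pollack \cite[Problem~3.2]{KP} proposed $X^{e_0}\prod_{n>0}\Phi_n^{s_n}$ as the greatest common divisor of the plus and minus $p$-adic $L$-functions. Lei introduced the plus and minus Mordell--Weil groups $\cM^\pm(E/\Qcyc)$ to account for this expression.

\begin{lthm}[\S\ref{S:D}]\label{thmD}
Let $E/\QQ$ have good reduction at $p$ with $a_p(E)=0$. Put $r_n^\pm=e_n$ if $n=0$ or $(-1)^n=\pm1$, and $r_n^\pm=s_n$ otherwise. Then $\cM^\pm(E/\Qcyc)^\vee\sim\bigoplus_{n\ge0}(\Lambda/\Phi_n)^{r_n^\pm}$. In particular,
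\[
\gcd\left(\Char_\Lambda\cM^+(E/\Qcyc)^\vee,\Char_\Lambda\cM^-(E/\Qcyc)^\vee\right)=\Bigl(X^{e_0}\prod_{n>0,\,e_n>0}\Phi_n^{e_n-1}\Bigr).
\]
\end{lthm}

In \cite{Lei}, the last two displayed formulae are proved assuming that every $\sha(E/\QQ_{(n)})[p^\infty]$ is finite. Gambheera and Kundu \cite{GK} extended them to certain abelian fields and determined the individual exponents $r_n^\pm$, assuming that the fine and plus/minus Tate--Shafarevich groups are finite at every layer. Lim \cite{Lim26} obtained the analogue of Theorem~\ref{thmC} over each $\QQ_{(n)}$ unconditionally, but assumes that the groups $\zhe(E/\QQ_{(n)})$ are finite in order to reach $\Qcyc$. The role of such hypotheses is to allow a passage from the finite layers to $\Qcyc$ through control theorems for Selmer groups. We have not found the unconditional statements in the literature.

We work over $\Qcyc$ from the outset. Let $k$ be the cyclotomic $\Zp$-extension of $\Qp$. Each of the three groups in Theorems~\ref{thmC} and~\ref{thmD} is the kernel of
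\[
\log:E(\Qcyc)\otimes\Qp/\Zp\longrightarrow k/H
\]
for a suitable $\Zp$-submodule $H$ of $k$. Proposition~\ref{prop:key} computes this kernel for all $H$ at once: the exponent of $\Phi_n$ is $e_n$ if $H$ contains the $\Phi_n$-component of $k$, and $s_n$ if it does not. The proofs of Theorems~\ref{thmC} and~\ref{thmD} thus dispense with \eqref{eq:Lee}, with Theorems~\ref{thmA} and~\ref{thmB}, and with the control theorems for fine and signed Selmer groups. They also avoid the cofreeness of the signed local conditions, the Mordell--Weil groups modulo powers of $p$, and the study of the sum and intersection of $\cM^+$ and $\cM^-$, all of which enter in \cite{Lei}.

Beyond textbook material, we quote two results. One is the theorem of Kato and Rohrlich that $E(\Qcyc)$ is finitely generated; their work is also an input to \cite{Lei}. The other is Honda's congruence for the formal logarithm, from which we reprove the one result of Kobayashi \cite{Kob} that we need. The dimension count producing $e_n-1$ is not new: see \cite[\S7]{Wut} for $n=0$, and \cite{KP} and \cite[\S4]{Lei} in general. Our contribution is the description of the groups by $H$, which lets this count be made once, at infinite level. For Theorem~\ref{thmA} we keep Lei's short argument. For Theorem~\ref{thmB} we carry out directly the part of the proof of Lim's control theorem \cite{Lim20} that is required.

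\section{Notation}

Unadorned tensor products are over $\ZZ$. For an infinite algebraic extension $K$ of $\QQ$ and a place $v$ of $K$, the field $K_v$ is the union of the completions of the number fields in $K$. We denote the kernel of an operator $f$ on $M$ by $M[f]$, and the maximal divisible subgroup of $M$ by $M_\dv$. If $Y$ is a $\Zp$-submodule of a $\Qp$-vector space, then $Y_\dv=\{y:\Qp y\subset Y\}$.

Each $\Phi_n$ is irreducible over $\Qp$, so $R_n=\Qp[X]/\Phi_n$ is a field. A $\Qp$-representation $U$ of $\Gamma/\Gamma_N$ is the direct sum of the $R_n$-vector spaces $U[\Phi_n]$ with $n\le N$. We put $d_n(U)=\dim_{R_n}U[\Phi_n]$. If $M$ is a $\Lambda$-module that is finitely generated over $\Zp$, then
\begin{equation}\label{eq:rational}
M\otimes_{\Zp}\Qp\cong\bigoplus_nR_n^{d_n}\quad\Longrightarrow\quad M\sim\bigoplus_n(\Lambda/\Phi_n)^{d_n},
\end{equation}
as one sees on multiplying the isomorphism by a large power of $p$.

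\begin{lemma}\label{lem:lattice}
Let $V$ be a finite-dimensional $\Qp$-representation of $\Gamma/\Gamma_N$. Let $T\subset Y\subset V$ be $\Gamma$-stable $\Zp$-submodules, with $T$ a lattice in $V$. Then
\[
(Y/T)^\vee\sim\bigoplus_n(\Lambda/\Phi_n)^{d_n(Y_\dv)}.
\]
\end{lemma}

\begin{proof}
A $\Zp$-linear map $\Qp\to V/T$ has the form $a\mapsto av+T$ for a unique $v\in V$, and its image lies in $Y/T$ exactly when $v\in Y_\dv$. Since $\Qp$ is its own Pontryagin dual,
\[
\Hom_{\Zp}\left((Y/T)^\vee,\Qp\right)\cong\Hom_{\Zp}(\Qp,Y/T)\cong Y_\dv.
\]
Passing to the contragredient inverts the eigenvalues of $\gamma$, so it does not change the $d_n$. Now apply \eqref{eq:rational} to $(Y/T)^\vee$, which is a quotient of the finitely generated $\Zp$-module $(V/T)^\vee$.
\end{proof}

\section{Structure and control of fine Mordell--Weil groups}\label{S:control}

Let $S$ consist of the archimedean places of $F$, the places above $p$ and the places of bad reduction of $E$. Let $F_S$ be the maximal extension of $F$ unramified outside $S$.

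\begin{defn}
For $F\subset K\subset F_\infty$, set
\begin{align*}
\cM(E/K)&=\ker\Bigl(E(K)\otimes\Qp/\Zp\to\prod_{v\mid p}E(K_v)\otimes\Qp/\Zp\Bigr),\\
\Sel_0(E/K)&=\ker\Bigl(H^1(F_S/K,\Ep)\to\prod_{v\mid S}H^1(K_v,\Ep)\Bigr).
\end{align*}
\end{defn}

Since $E(K_v)\otimes\Qp/\Zp=0$ for $v\nmid p$, the Kummer map embeds $\cM(E/K)$ in $\Sel_0(E/K)$. The quotient is $\zhe(E/K)$.

\begin{proof}[Proof of Theorem~\ref{thmA}]
By hypothesis, $(E(F_\infty)\otimes\Qp/\Zp)^\vee$ is finitely generated over $\Zp$ and becomes a direct sum of simple modules $R_n$ once $p$ is inverted. Both properties pass to its quotient $\cM(E/F_\infty)^\vee$, so \eqref{eq:rational} applies.
\end{proof}

The next lemma is well known; compare \cite[Lemma~3.1]{Gre} and \cite[\S3]{Lim20}. It is the only result of this section used later.

\begin{lemma}\label{lem:res}
Let $K$ be a number field or a non-archimedean local field of characteristic zero, $K_\infty=\bigcup_nK_n$ a $\Zp$-extension of $K$, and $E/K$ an elliptic curve. The kernels of
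\[
H^1(K_n,\Ep)\to H^1(K_\infty,\Ep)
\]
and of $E(K_n)\otimes\Qp/\Zp\to E(K_\infty)\otimes\Qp/\Zp$ are finite, of order bounded as $n$ varies.
\end{lemma}

\begin{proof}
Let $B=E(K_\infty)[p^\infty]$, and define $\omega_n$ using a generator of $\Gal(K_\infty/K)$. By inflation-restriction, the first kernel is isomorphic to $B/\omega_nB$. As $B[\omega_n]=E(K_n)[p^\infty]$ is finite, $\omega_n$ maps $B_\dv$ onto itself. Hence $|B/\omega_nB|\le[B:B_\dv]<\infty$. The Kummer map embeds the second kernel in the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Part (a) is immediate from Lemma~\ref{lem:res}. For (b), the restriction map
\[
H^1(F_S/F_n,\Ep)\to H^1(F_S/F_\infty,\Ep)^{\Gamma_n}
\]
is onto because $\Gamma_n$ has cohomological dimension one. If $Z$ is the preimage of $\cM(E/F_\infty)^{\Gamma_n}$, then $\coker m_n$ is therefore a quotient of $Z/\cM(E/F_n)$.

Let $v$ be one of the finitely many places of $F_n$ above $S$, and $w$ a place of $F_\infty$ above $v$. The image of $Z$ in $H^1(F_{n,v},\Ep)$ dies over $F_{\infty,w}$. This image is thus zero if $v$ splits completely in $F_\infty$, and finite by Lemma~\ref{lem:res} otherwise. So $Z\cap\Sel_0(E/F_n)$ has finite index in $Z$. It contains $\cM(E/F_n)$ with index at most $|\zhe(E/F_n)|$, which proves (b).
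\end{proof}

\section{The fine Mordell--Weil group over the cyclotomic $\Zp$-extension of $\QQ$}\label{S:fine}

For the rest of the article, $F=\QQ$. Let $k_n$ be the completion of $\QQ_{(n)}$ at the prime above $p$, and let $k=\bigcup_nk_n$. As $p$ is totally ramified in $\Qcyc$, we have $\Gal(k/\Qp)=\Gamma$. By the normal basis theorem,
\[
k_n=W_0\oplus\dots\oplus W_n,\qquad\text{where } W_m=k[\Phi_m]\cong R_m.
\]

Let $\ell(t)=t+\cdots$ be the logarithm of the formal group $\hat E$ of a minimal Weierstrass equation over $\Zp$. For a finite extension $K/\Qp$, it maps the finite-index subgroup $\hat E(p\mathcal O_K)$ of $E(K)$ isomorphically onto $p\mathcal O_K$ (see \cite[IV.6.4 and VII.6.3]{Sil}). Whatever the reduction type, $\ell$ therefore extends uniquely to a Galois-equivariant homomorphism $\log:E(\overline{\QQ}_p)\to\overline{\QQ}_p$. Its kernel is the torsion subgroup, and $\log E(K)$ is a $\Zp$-lattice in $K$. Put
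\[
L=\log E(k)\subset k.
\]
The rule $P\otimes a\mapsto a\log P$ gives identifications
\begin{equation}\label{eq:log}
E(k_n)\otimes\Qp/\Zp=k_n/\log E(k_n),\qquad E(k)\otimes\Qp/\Zp=k/L.
\end{equation}

\begin{lemma}\label{lem:L}
No $W_n$ is contained in $L$.
\end{lemma}

\begin{proof}
By \eqref{eq:log} and Lemma~\ref{lem:res}, the group $(L\cap k_n)/\log E(k_n)$ is finite. Hence $L\cap k_n$ is a lattice, and contains no non-zero vector space.
\end{proof}

Let $A=E(\Qcyc)$. Since $E$ is modular, the theorem of Kato \cite[Theorem~14.4]{Kato}, which builds on Rohrlich \cite{Roh}, says that \emph{$A$ is a finitely generated abelian group}.

\begin{proposition}\label{prop:key}
Let $H$ be a $\Gamma$-stable $\Zp$-module with $L\subset H\subset k$, and let $\cM_H$ be the kernel of the map $A\otimes\Qp/\Zp\to k/H$ induced by $\log$. Then
\[
\cM_H^\vee\sim\bigoplus_{n\ge0}(\Lambda/\Phi_n)^{h_n},\qquad
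h_n=\begin{cases}e_n&\text{if }W_n\subset H,\\ s_n&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
Let $V=A\otimes\Qp$, let $T\subset V$ be the lattice spanned by $A$, and let $\lambda:V\to k$ be the linear extension of $\log$. Then $\cM_H=\lambda^{-1}(H)/T$ and $\lambda^{-1}(H)_\dv=\lambda^{-1}(H_\dv)$. By Lemma~\ref{lem:lattice}, the pseudo-isomorphism holds with $h_n$ equal to the $R_n$-dimension of the preimage of $W_n\cap H_\dv$ under the $R_n$-linear form
\[
\lambda_n=\lambda|_{V[\Phi_n]}:V[\Phi_n]\longrightarrow W_n\cong R_n.
\]
The source has dimension $e_n$, because $V^{\Gamma_m}=E(\QQ_{(m)})\otimes\Qp$ for all $m$.

If $W_n\subset H$, the preimage is all of $V[\Phi_n]$. Otherwise $W_n\cap H_\dv$ is a proper $R_n$-subspace of the line $W_n$, so the preimage is $\ker\lambda_n$. It remains to see that $\lambda_n\ne0$ when $e_n>0$. As $\Phi_n\in\ZZ[\gamma]$, we have $V[\Phi_n]=A[\Phi_n]\otimes\Qp$. So $A[\Phi_n]$ contains a point of infinite order, and the logarithm of this point is non-zero.
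\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By \eqref{eq:log}, $\cM(E/\Qcyc)=\cM_L$. Apply Proposition~\ref{prop:key} and Lemma~\ref{lem:L}.
\end{proof}

\begin{remark}
Lei deduced from his Theorem~C that Greenberg's question has a positive answer if and only if $\zhe(E/\Qcyc)$ is finite. This equivalence now holds with no assumption at the finite layers.
\end{remark}

\section{Plus and minus Mordell--Weil groups and their local conditions}

Assume henceforth that $E$ has good reduction at $p$ and that $a_p(E)=0$. We recall the definitions of \cite[Definition~1.1]{Kob} and \cite[\S5]{Lei}.

\begin{defn}
The group $E^+(k_n)$, respectively $E^-(k_n)$, consists of the points $P\in E(k_n)$ such that $\Tr_{k_n/k_{m+1}}P\in E(k_m)$ for all even, respectively odd, $m$ with $0\le m<n$. Let $\cM^\pm(E/k)$ be the union of the images of the groups $E^\pm(k_n)\otimes\Qp/\Zp$ in $E(k)\otimes\Qp/\Zp$. Its preimage in $A\otimes\Qp/\Zp$ is $\cM^\pm(E/\Qcyc)$.
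\end{defn}

In \cite{Lei} the local condition is imposed inside $H^1(k,\Ep)$. This gives the same groups, since the Kummer map is injective on $E(k)\otimes\Qp/\Zp$. Put
\[
k^+=W_0\oplus W_2\oplus W_4\oplus\cdots,\qquad k^-=W_0\oplus W_1\oplus W_3\oplus\cdots.
\]

\begin{lemma}\label{lem:pm}
We have $\cM^\pm(E/\Qcyc)=\cM_H$ for $H=L+k^\pm$.
\end{lemma}

\begin{proof}
On $k_n$, the map $\Tr_{k_n/k_{m+1}}$ is a non-zero multiple of the projection to $W_0\oplus\dots\oplus W_{m+1}$. So for $P\in E(k_n)$, the $W_{m+1}$-component of $\log P$ vanishes if and only if $\omega_m\Tr_{k_n/k_{m+1}}P$ is torsion. Thus $\log P\in k^\pm$ if and only if $jP\in E^\pm(k_n)$ for some integer $j\ge1$. It follows that $\log E^\pm(k_n)$ spans $k^\pm\cap k_n$ over $\Qp$, and \eqref{eq:log} identifies $\cM^\pm(E/k)$ with $(L+k^\pm)/L$.
\end{proof}

The hypothesis $a_p(E)=0$ is used only in the next proposition. It is a form of Kobayashi's decomposition \cite[Proposition~8.12]{Kob}, on which \cite{Lei} also relies. We prove it to keep the article self-contained. The elements $z(\xi)$ below are, up to constants, the logarithms of Kobayashi's points, and the operator $\Theta$ is of the kind used by Perrin-Riou \cite{PR}.

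We use Honda's theorem that $p\ell(t)-a_p(E)\ell(t^p)+\ell(t^{p^2})\in p\Zp[[t]]$ at a prime of good reduction (see \cite[Theorems~2 and~9]{Hon} or \cite[\S8]{Kob}). With $I=t\Zp[[t]]$, it reads here
\begin{equation}\label{eq:Honda}
\ell(t)+p^{-1}\ell(t^{p^2})\in I.
\end{equation}

\begin{proposition}[Kobayashi]\label{prop:split}
We have $L=(L\cap k^+)+(L\cap k^-)$.
\end{proposition}

\begin{proof}
For $f\in I$, put $\sigma f=f((1+t)^{p^2}-1)$ and
\[
\Theta f=\ell(f)+p^{-1}\ell(\sigma f).
\]
We have $\sigma f\equiv f^{p^2}\bmod pI$, hence $(\sigma f)^m\equiv f^{p^2m}\bmod pmI$ for all $m\ge1$. Since $\ell'\in\Zp[[t]]$, this gives $\ell(\sigma f)\equiv\ell(f^{p^2})\bmod pI$, and so $\Theta f\in I$ by \eqref{eq:Honda}. Adding $at^d$ to $f$ changes $\Theta f$ by $(1+p^{2d-1})at^d$ plus higher terms. Solving for one coefficient at a time shows that $\Theta:I\to I$ is onto.

Let $\zeta$ be a root of unity of order $p^{n+1}$, and $\fm$ the maximal ideal of $\Zp[\zeta]$. For $g=\Theta f$, a finite telescoping sum gives
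\[
\ell(f(\zeta-1))=\sum_{j\ge0}(-p)^{-j}g(\zeta^{p^{2j}}-1).
\]
As $f$ runs through $I$, the value $f(\zeta-1)$ runs through $\fm$, and $g$ runs through $I$. The right-hand side depends only on $g$ modulo $(1+t)^{p^{n+1}}-1$, and modulo this polynomial $I$ is spanned over $\Zp$ by the $(1+t)^i-1$. Therefore $\ell(\fm)$ is the $\Zp$-span of the elements
\[
z(\xi)=\sum_{j\ge0}(-p)^{-j}(\xi^{p^{2j}}-1),\qquad \xi\in\mu_{p^{n+1}}.
\]

Let $\tau$ be the trace from $\Qp(\zeta)$ to $k_n$. The index $[E(\Qp(\zeta)):\hat E(\fm)]=p+1$ and the degree $[\Qp(\zeta):k_n]=p-1$ are prime to $p$. Hence $\log E(k_n)=\tau(\ell(\fm))$ is spanned by the $\tau z(\xi)$. If $\xi$ has order $p^{m+1}$ with $m\ge1$, its trace to $\Qp(\xi^p)$ is zero. So $\tau\xi$ is an element of $k_m$ with trace zero to $k_{m-1}$, that is, $\tau\xi\in W_m$. If $\xi^p=1$, then $\tau\xi\in W_0$. Replacing $\xi$ by $\xi^{p^2}$ lowers $m$ by two, so each $\tau z(\xi)$ lies in $k^+$ or in $k^-$. Taking the union over $n$ proves the proposition.
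\end{proof}

\section{Proof of Theorem~\ref{thmD}}\label{S:D}

It remains to decide which $W_n$ lie in $L+k^\pm$.

\begin{lemma}\label{lem:W}
We have $W_n\subset L+k^\pm$ if and only if $W_n\subset k^\pm$.
\end{lemma}

\begin{proof}
Suppose that $W_n$ lies in $L+k^\pm$ but not in $k^\pm$. Then $n\ge1$ and $W_n\subset k^\mp$. By Proposition~\ref{prop:split}, any $x\in W_n$ can be written as $y+y'$ with $y\in L\cap k^\mp$ and $y'\in k^\pm$. Here $y'=x-y\in k^+\cap k^-=\Qp$, so $Xx=Xy\in L$. Since $X$ acts invertibly on $W_n$, we get $W_n\subset L$, contrary to Lemma~\ref{lem:L}. The converse is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
By Lemma~\ref{lem:pm}, we may apply Proposition~\ref{prop:key} with $H=L+k^\pm$. Lemma~\ref{lem:W} shows that $h_n=r_n^\pm$, which gives the pseudo-isomorphisms. Finally, $r_0^+=r_0^-=e_0$, while $\{r_n^+,r_n^-\}=\{e_n,s_n\}$ for $n\ge1$. The greatest common divisor is therefore generated by $X^{e_0}\prod_{n\ge1}\Phi_n^{s_n}$.
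\end{proof}

\end{document}
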